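\documentclass[oneside,english]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\LS}{{\mathcal L}_S}
\newcommand{\FJ}{{\mathbb F}+J}

\begin{document}

\title[A short proof of the generalized Helmholtz conditions]{A short
proof of the generalized Helmholtz conditions for non-conservative
Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Bucataru and
Constantinescu that characterizes, through a semi-basic $1$-form, the
second order systems that are Lagrangian with a prescribed
non-conservative force. Their three conditions are the three components
of one equation for a $2$-form, and a parity argument shows that this
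$2$-form is closed. The proof uses no curvature identities and no
regularity assumption.
\end{abstract}

\maketitle

\section{Introduction}

The Helmholtz conditions decide whether a system of second order
ordinary differential equations comes from a Lagrangian. They have been
stated for a multiplier matrix \cite{Douglas41, Sarlet82}, for a
$2$-form \cite{Crampin81, CPT84} and for a semi-basic $1$-form
\cite{BD09}.

In the non-conservative version of the problem, the data are a system
\begin{equation}
\frac{d^2x^i}{dt^2}+2G^i(x,\dot x)=0 \label{sode}
\end{equation}
and a force $\sigma=\sigma_i(x,\dot x)dx^i$. One looks for a Lagrangian
$L$ such that every solution of \eqref{sode} satisfies
\begin{equation}
\frac{d}{dt}\left(\frac{\partial L}{\partial \dot x^i}\right)
-\frac{\partial L}{\partial x^i}=\sigma_i(x,\dot x). \label{lagrange}
\end{equation}
Dissipative and gyroscopic forces were treated by Crampin, Mestdag and
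Sarlet \cite{CMS10, MSC11}. For an arbitrary force, Bucataru and
Constantinescu \cite[Theorem 3.2]{BC14} proved that $L$ exists exactly
when some non-trivial semi-basic $1$-form $\theta$ satisfies three
\emph{generalized Helmholtz conditions}. The purpose of this note is to
give a simpler proof of their theorem.

The difficulty is that $\theta$ need not be the Poincar\'e-Cartan form
of any solution $L$. It has to be corrected by a $1$-form on the base,
and for this a certain $2$-form $\rho$ must be shown to be closed. In
\cite{BC14}, and for the special forces in \cite[Theorems 1 and
2]{MSC11}, the horizontal and vertical derivatives of $\rho$ are found
in two separate computations, which rest on the curvature of the
nonlinear connection and on commutation rules for the covariant
derivatives. Here both computations are replaced by two observations.
First, the three conditions together say that $\LS\omega=d\sigma$, where
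$S$ is the vector field of \eqref{sode} and $\omega=d\theta-\rho$.
Second, a form of odd degree vanishes if it is annihilated by $\LS$ and
by the tangent structure. The $3$-form $d\rho$ is such a form.

Several ingredients come from earlier work. For regular Lagrangians and
$\sigma=0$, the idea of starting from an invariant $2$-form and deducing
that it is closed is due to Crampin \cite{Crampin81}. Prince, Mestdag
and Mart\'{\i}n de Diego \cite{PMM26} have recently given a new proof of
the time-dependent version \cite{CPT84} of his theorem. Our $\omega$ is
modelled on the known shape of the Poincar\'e-Cartan $2$-form in the
presence of a force, see \cite{BC14} and \cite[Section 3.1]{PMM26}. The
correction of $\theta$ and the recovery of $L$ follow
\cite{BC14, MSC11}. The commutation formula behind the parity argument
is standard \cite{GM00}, and is applied to $1$-forms and $2$-forms in
\cite{BC14}. What we add is to write the conditions as one equation
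\emph{before} $\omega$ is known to be closed, and then to apply that
formula in degree three. None of these results is assumed below: apart
from the calculus of differential forms, we use only the Poincar\'e
lemma.

Section \ref{sec:framework} fixes the notation and proves the parity
lemma. Section \ref{sec:ghc} contains the theorem and its proof. In
Section \ref{sec:example} we follow the construction through an example.

\section{The geometric framework} \label{sec:framework}

\subsection{Semisprays and forms of type $(p,q)$}

We keep the notation of \cite{BC14}; see also \cite{BD09, Grifone72,
GM00}. Let $M$ be a manifold and let $(x^i,y^i)$ be induced coordinates
on $TM$. All objects are smooth, and repeated indices are summed. The
system \eqref{sode} is described by the \emph{semispray}
\[
S=y^i\frac{\partial}{\partial x^i}-2G^i\frac{\partial}{\partial y^i}.
\]
Put
\begin{gather*}
N^i_j=\frac{\partial G^i}{\partial y^j},\qquad
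R^i_j=2\frac{\partial G^i}{\partial x^j}-S(N^i_j)-N^i_kN^k_j,\\
\frac{\delta}{\delta x^i}=\frac{\partial}{\partial x^i}
-N^j_i\frac{\partial}{\partial y^j},\qquad
\delta y^i=dy^i+N^i_jdx^j.
\end{gather*}
The tangent structure $J$, the projectors $h$ and $v$, the almost
complex structure ${\mathbb F}$ and the Jacobi endomorphism $\Phi$ are
the tensor fields given by
\begin{gather*}
J=\frac{\partial}{\partial y^i}\otimes dx^i,\qquad
h=\frac{\delta}{\delta x^i}\otimes dx^i,\qquad
v=\frac{\partial}{\partial y^i}\otimes\delta y^i,\\
\FJ=\frac{\delta}{\delta x^i}\otimes\delta y^i,\qquad
\Phi=R^i_j\frac{\partial}{\partial y^i}\otimes dx^j.
\end{gather*}
For such a tensor field $K$, let $i_K$ be the derivation of degree zero
that vanishes on functions and sends a $1$-form $\alpha$ to
$\alpha\circ K$, and let $d_K=i_Kd-di_K$. The \emph{dynamical covariant
derivative} $\nabla$ is defined on forms by
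\begin{equation}
\LS=\nabla+i_{\FJ}-i_\Phi. \label{split}
\end{equation}
Since $\LS dx^i=dy^i$ and $\LS dy^i=-2dG^i$, the definitions give
\begin{equation}
\LS dx^i=\delta y^i-N^i_jdx^j,\qquad
\LS\delta y^i=-N^i_j\delta y^j-R^i_jdx^j. \label{coframe}
\end{equation}

A form has \emph{type} $(p,q)$ if each of its terms contains $p$ factors
$dx^i$ and $q$ factors $\delta y^i$. The derivations we need act on the
coframe, and therefore on types, as follows:
\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|c}
 & dx^i & \delta y^i & \text{change of type}\\ \hline
\nabla & -N^i_jdx^j & -N^i_j\delta y^j & (0,0)\\
i_{\FJ} & \delta y^i & 0 & (-1,1)\\
i_\Phi & 0 & R^i_jdx^j & (1,-1)\\
i_J & 0 & dx^i & (1,-1)
\end{array} \label{table}
\end{equation}

Forms of type $(p,0)$ are called \emph{semi-basic}. Such a form $\alpha$
is annihilated by $i_J$, $i_v$ and $i_\Phi$, while $i_h\alpha=p\alpha$.
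Hence
\begin{equation}
d\alpha=d_h\alpha+d_v\alpha,\qquad d_J\alpha=i_Jd\alpha,\qquad
d_\Phi\alpha=i_\Phi d_v\alpha, \label{semibasic}
\end{equation}
where, with derivatives acting on the coefficients of $\alpha$,
\[
d_h\alpha=dx^j\wedge\frac{\delta\alpha}{\delta x^j},\qquad
d_v\alpha=\delta y^j\wedge\frac{\partial\alpha}{\partial y^j},\qquad
d_J\alpha=dx^j\wedge\frac{\partial\alpha}{\partial y^j}.
\]
The symmetry of second partial derivatives gives, for semi-basic
$\alpha$,
\begin{equation}
d_J^2\alpha=0,\qquad
(d_Jd_h+d_hd_J)\alpha=
-\frac{\partial^2G^l}{\partial y^j\partial y^k}\,
dx^j\wedge dx^k\wedge\frac{\partial\alpha}{\partial y^l}=0.
\label{djdh}
\end{equation}

The next lemma will be used once in each of the degrees one, two and
three.

\begin{lem} \label{lem:parity}
For every form $\alpha$ of type $(p,q)$,
\begin{equation}
i_J\LS\alpha-\LS i_J\alpha=(p-q)\alpha. \label{weight}
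\end{equation}
Consequently, a form of odd degree that is annihilated by both $\LS$ and
$i_J$ is zero.
\end{lem}

\begin{proof}
The commutator $i_J\LS-\LS i_J$ is a derivation of degree zero that
vanishes on functions. By \eqref{coframe}, it sends $dx^i$ to $dx^i$ and
$\delta y^i$ to $-\delta y^i$. This proves \eqref{weight}. If a form
with components $\alpha^{p,q}$ is annihilated by $\LS$ and $i_J$, then
$(p-q)\alpha^{p,q}=0$ for all $p,q$. When $p+q$ is odd, $p-q\neq0$.
\end{proof}

\subsection{Lagrangians and covariant forces}

A function $L$ on an open subset of $TM$ is a \emph{Lagrangian} if its
Hessian $\partial^2L/\partial y^i\partial y^j$ is not identically zero.
Likewise, a semi-basic $1$-form $\theta=\theta_idx^i$ is
\emph{non-trivial} if the matrix $g_{ij}=\partial\theta_i/\partial y^j$
is not identically zero. The \emph{Lagrange differential} of $L$ is
\[
\delta_SL=\LS d_JL-dL=
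\left\{S\left(\frac{\partial L}{\partial y^i}\right)
-\frac{\partial L}{\partial x^i}\right\}dx^i,
\]
so the solutions of \eqref{sode} satisfy \eqref{lagrange} precisely when
$\delta_SL=\sigma$.

\begin{defn}[{\cite[Definition 2.1]{BC14}}]
Let $\sigma$ be a semi-basic $1$-form. The semispray $S$ is of
\emph{Lagrangian type with covariant force field} $\sigma$ if
$\delta_SL=\sigma$ for some locally defined Lagrangian $L$.
\end{defn}

Since $L$ is only locally defined, so is its Poincar\'e-Cartan form
$d_JL$. The forms $\theta$ below are accordingly defined on an open set
$U\subset TM$, which may be all of $TM$.

\section{Generalized Helmholtz conditions} \label{sec:ghc}

Fix a semispray $S$ and a semi-basic $1$-form $\sigma$. The generalized
Helmholtz conditions of \cite{BC14}, for a semi-basic $1$-form $\theta$,
are
\begin{itemize}
\item[$(GH_1)$] $d_J\theta=0$;
\item[$(GH_2)$] $d_\Phi\theta=\frac12\nabla d_J\sigma-d_h\sigma$;
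\item[$(GH_3)$] $\nabla d_v\theta=d_v\sigma-\frac12i_{\FJ}d_J\sigma$.
\end{itemize}
We first collect them into one equation for the $2$-form
\begin{equation}
\omega=d_v\theta+\tfrac12d_J\sigma. \label{omega}
\end{equation}

\begin{prop} \label{prop:one}
A semi-basic $1$-form $\theta$ satisfies $(GH_1)$--$(GH_3)$ if and only
if $\LS\omega=d\sigma$.
\end{prop}

\begin{proof}
The two terms of $\omega$ have types $(1,1)$ and $(2,0)$. By
\eqref{split}, \eqref{table} and \eqref{semibasic}, the components of
$\LS\omega-d\sigma$ are
\begin{align*}
\text{type }(0,2):&\quad
i_{\FJ}d_v\theta=g_{ij}\,\delta y^j\wedge\delta y^i,\\
\text{type }(2,0):&\quad
\tfrac12\nabla d_J\sigma-d_\Phi\theta-d_h\sigma,\\
\text{type }(1,1):&\quad
\nabla d_v\theta+\tfrac12i_{\FJ}d_J\sigma-d_v\sigma.
\end{align*}
As $d_J\theta=g_{ij}\,dx^j\wedge dx^i$, their vanishing is $(GH_1)$,
$(GH_2)$ and $(GH_3)$, respectively.
\end{proof}

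\begin{thm}[Bucataru and Constantinescu] \label{thm:main}
The semispray $S$ is of Lagrangian type with covariant force field
$\sigma$ if and only if some non-trivial semi-basic $1$-form $\theta$
satisfies $(GH_1)$--$(GH_3)$. More precisely, let $U\subset TM$ be open.
\begin{itemize}
\item[i)] If $\delta_SL=\sigma$ on $U$, then $\theta=d_JL$ satisfies
$(GH_1)$--$(GH_3)$ on $U$.
\item[ii)] If $\theta$ satisfies $(GH_1)$--$(GH_3)$ on $U$, then near
each point of $U$ there is a function $L$ with $\delta_SL=\sigma$ and
$\partial^2L/\partial y^i\partial y^j=\partial\theta_i/\partial y^j$.
\end{itemize}
\end{thm}

\begin{proof}
i) Let $\theta=d_JL$, so that $i_Jd\theta=d_J^2L=0$. The exterior
derivative of $\delta_SL=\sigma$ is $\LS d\theta=d\sigma$. Formula
\eqref{weight}, applied to $d\theta=d_h\theta+d_v\theta$, gives
\[
d_J\sigma=i_J\LS d\theta=2d_h\theta.
\]
Thus $\omega=d\theta$, so $\LS\omega=d\sigma$ and Proposition
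\ref{prop:one} applies.

ii) By Proposition \ref{prop:one}, $\LS\omega=d\sigma$. Consider the
semi-basic $2$-form
\[
\rho=d\theta-\omega=d_h\theta-\tfrac12d_J\sigma.
\]
Using \eqref{djdh} and $(GH_1)$ for the second equation, we find
\begin{equation}
\LS d\rho=-d\LS\omega=0,\qquad
i_Jd\rho=d_J\rho=-d_hd_J\theta=0. \label{key}
\end{equation}
The degree of $d\rho$ is odd, so $d\rho=0$ by Lemma \ref{lem:parity}.

Work in a coordinate box around the given point. Since $d_v\rho=0$, the
coefficients of the closed form $\rho$ depend on $x$ only. By the
Poincar\'e lemma, $\rho=d\beta$ with $\beta=\beta_i(x)dx^i$. The
semi-basic form $\tilde\theta=\theta-\beta$ satisfies
$d\tilde\theta=\omega$. Hence $\LS\tilde\theta-\sigma$ is closed, and
\[
\LS\tilde\theta-\sigma=dL
\]
for some function $L$. Applying $i_J$ and using \eqref{weight}, we get
$\tilde\theta=d_JL$. The last display now reads $\delta_SL=\sigma$, and
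$\partial L/\partial y^i=\theta_i-\beta_i(x)$ gives the stated Hessian.

In both parts the Hessian of $L$ is $\partial\theta_i/\partial y^j$.
So in i), $\theta$ is non-trivial when $L$ is a Lagrangian, and in ii),
$L$ is a Lagrangian near any point where this matrix is non-zero. This
proves the first assertion.
\end{proof}

Formula \eqref{key} and the parity lemma replace the part of the proof
in \cite{BC14} that uses the curvature $R=\frac12[h,h]$ and the
identities $[J,\Phi]=3R$, $d_h^2=d_R$, $[h,v]=-2R$,
$[{\mathbb F},J]=-R$ and $[d_J,\nabla]=d_h+2i_R$.

Because the Hessian is preserved, $L$ is regular exactly where $g_{ij}$
is invertible, and there the systems \eqref{sode} and \eqref{lagrange}
are equivalent. Taking $\sigma=0$ gives the classical case in the form
of \cite[Corollary 3.3]{BC14}.

\begin{cor}
There is a locally defined Lagrangian with $\delta_SL=0$ if and only if
some non-trivial semi-basic $1$-form $\theta$ satisfies $d_J\theta=0$,
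$d_\Phi\theta=0$ and $\nabla d_v\theta=0$.
\end{cor}

\section{An example} \label{sec:example}

A particle subject to a magnetic field and to linear friction shows that
the correction $\beta$ cannot be left out. On ${\mathbb R}^n$, consider
\[
\ddot x^i=B_{ij}(x)\dot x^j-k\dot x^i,\qquad B_{ij}=-B_{ji},
\]
with $k$ constant. Take $\theta=y^idx^i$ and $\sigma=-k\theta$, and
write $B=\frac12B_{ij}dx^i\wedge dx^j$. Then
$N^i_j=\frac12(k\delta_{ij}-B_{ij})$ and $d_J\sigma=0$, so that
\[
\omega=d\theta+B,\qquad \rho=-B,\qquad
i_S\omega=\sigma-\tfrac12d|y|^2.
\]
Cartan's formula gives $\LS\omega-d\sigma=i_SdB$. By Proposition
\ref{prop:one}, $\theta$ satisfies the generalized Helmholtz conditions
if and only if $dB=0$. In that case $B=dA$ for some $A=A_i(x)dx^i$. The
proof of Theorem \ref{thm:main}, with $\beta=-A$, produces the familiar
Lagrangian
\[
L=\tfrac12|y|^2+A_iy^i,
\]
whose Poincar\'e-Cartan form is $\theta+A$.

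\end{document}
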